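# A Short Proof of Luo's Theorems on the Combinatorial Yamabe Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that on a triangulated surface which carries a piecewise flat metric of constant curvature, the normalized combinatorial Yamabe flow either develops a removable singularity or converges exponentially fast. We give a short proof of this result and of all four theorems in Luo's introduction. The main step is an elementary inequality showing that the Euclidean norm of the logarithmic conformal factor decreases whenever it exceeds an explicit constant. The same inequality, applied to circle packing metrics, determines which triangulations carry a metric of constant curvature.

## §1. Introduction

**1.1.** The combinatorial Yamabe flow, introduced by Luo in [Lu], rescales the edges of a piecewise flat surface by factors attached to the vertices. The main difficulty is to keep these factors away from zero and infinity. The known method is to study a potential function near infinity. We show instead that the vector field defining the flow points inward on every large sphere. This needs only the half-angle formula and a count of triangles.

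**1.2.** Let $T$ be a simplicial triangulation of a closed connected surface $M$, with vertex set $V=\{1,\dots,N\}$ and set of triangles $F$. A *PL metric* $d$ gives each edge $ij$ a length $d_{ij}>0$, subject to the strict triangle inequalities. Write $\theta_i^f$ for the angle of the triangle $f$ at the vertex $i$. The curvature at $i$ is $K_i=2\pi-\sum_{f\ni i}\theta_i^f$. Since $|F|=2N-2\chi(M)$, its average is $K_{av}=2\pi-\pi|F|/N=2\pi\chi(M)/N$. Put
$$\kappa_i=K_i-K_{av}=\frac{\pi|F|}{N}-\sum_{f\ni i}\theta_i^f. \tag{1.1}$$
The vector $\kappa$ lies in the hyperplane $H=\{w\in\mathbf R^N:\sum_i w_i=0\}$. We use the standard inner product and norm on $\mathbf R^N$.

Fix a PL metric $d$. For $u\in\mathbf R_{>0}^N$ set $(u*d)_{ij}=u_iu_jd_{ij}$ and $w_i=\log u_i$. Let $\mathcal W$ be the open set of those $w$ for which $u*d$ is a PL metric. With curvature computed in $u*d$, the *combinatorial Yamabe flow* and the *normalized flow* are
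$$w'=-K,\qquad w(0)=0, \tag{1.2}$$
$$w'=-\kappa,\qquad w(0)=0. \tag{1.3}$$
The solution of (1.3) stays in $H$. Let $[0,L)$, with $L\le\infty$, be its maximal interval of existence in $\mathcal W$.

The solution has an *essential singularity* if $u_i(t_n)\to0$ for some $i$ and some $t_n\to L$. It has a *removable singularity* if, along some $t_n\to L$, the vector $u(t_n)$ stays in a compact subset of $\mathbf R^N_{>0}$ while a triangle inequality tends to an equality. The name refers to Luo's proposal to continue the flow after switching a diagonal.

**1.3.** Call $T$ *admissible* if it carries a PL metric of constant curvature. For $I\subset V$, let $F_I$ be the set of triangles with at least one vertex in $I$. The following are the theorems of [Lu], with the same numbering. We have added the explicit bound (1.4).

**Theorem 1.1.** *The triangulation $T$ is admissible if and only if*
$$|F_I|/|I|>|F|/|V|\quad\text{whenever }\emptyset\ne I\subsetneq V. \tag{$*$}$$
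*If $\chi(M)\ge0$, then $(*)$ always holds.*

**Theorem 1.2.** *(a) Along the flow, $K'=CK$ for a symmetric negative semi-definite matrix $C=C(w)$. The sum $\sum_iK_i^2$ decreases, strictly unless $K$ is constant.*

*(b) The flow (1.2) is the negative gradient flow of a locally convex function on $\mathcal W$.*

*(c) The map $K:\mathcal W\cap H\to\{k\in\mathbf R^N:\sum_ik_i=2\pi\chi(M)\}$ is a local diffeomorphism.*

**Theorem 1.3.** *(a) On any triangulation, the normalized flow has no essential singularity in finite time.*

*(b) On an admissible triangulation it has none at infinite time either. In fact, if $D\geq 1$ is the largest ratio of two sides of one triangle in the metric $d$, then*
$$|w(t)|\le 2(1+\log D)\,N^{3/2}|F|\qquad\text{for all }t\in[0,L). \tag{1.4}$$

**Theorem 1.4.** *A solution of the normalized flow with neither kind of singularity exists for all time and converges exponentially fast to a PL metric of constant curvature.*

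**1.4.** In [Lu], Theorem 1.3(b) is proved by splitting the potential into one term for each triangle, using the angles of a constant curvature metric, and following each term along degenerating sequences. For Theorem 1.1, sufficiency is quoted from the circle packing theorem of Chow and Luo [CL], which goes back to Thurston [Th]. Necessity is derived from the feasible flow theorem, following Colin de Verdière [Cv].

The closest later work is that of Bobenko, Pinkall and Springborn [BPS]. They use an explicit formula for the potential, found in [SSP], and its convex extension to $\mathbf R^N$. They relate its growth at infinity to the existence of systems of angles with prescribed sums. Our inequality (3.3) is an analogue, for the angles themselves, of their lower bound for the potential of a triangle. Ge and Jiang [GJ] prove convergence of an extended flow under the stronger assumption that the class of $d$ itself contains a constant curvature metric. For flows with changes of triangulation, which we do not consider, see [GLSW] and [Wu].

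The simplification here is Proposition 3.1, together with Lemma 2.1. It replaces both the study of the potential at infinity and the appeal to the circle packing theorem. Our proofs of Theorems 1.1 and 1.3 use no potential, convexity, derivatives of angles, degenerating sequences or network flows.

The other ingredients are known. The integration over level sets in §3.1 is the usual formula for the Lovász extension of a set function [Lo]. Topological existence proofs for packings go back to Thurston, and Schramm used Brouwer's theorem for this purpose (see [Ro]). Lemma 2.2 combines the potential of [SSP] and [BPS] with Rivin's concavity computation [Ri]. The deductions of Theorems 1.2, 1.3(a) and 1.4 were already short in [Lu], and we follow them. The count in the appendix is a form of the one in [Th] and [CL].

**1.5.** Section 2 contains two lemmas on a single triangle. In §3 we prove the main inequality and Theorem 1.1, leaving the count for $\chi(M)\ge0$ to the appendix. The theorems on the flow are proved in §4 and §5.

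## §2. Geometry of Euclidean Triangles

Consider a Euclidean triangle with angles $\theta_1,\theta_2,\theta_3$ and opposite sides $x_1,x_2,x_3$. Throughout this section $\{i,j,k\}=\{1,2,3\}$.

**2.1.** There are unique positive numbers $r_1,r_2,r_3$ with $x_i=r_j+r_k$.

**Lemma 2.1.** *We have $\theta_i\log(r_i/r_j)\le\pi$ and $\theta_i\log(x_j/x_i)\le\pi$.*

**Proof.** The half-angle formula reads
$$\sin^2\frac{\theta_i}{2}=\frac{r_j}{x_k}\cdot\frac{r_k}{x_j}.$$
Both factors are less than $1$. The first is less than $r_j/r_i$, and the second is less than $x_i/x_j$. So if $q$ is either $r_i/r_j$ or $x_j/x_i$, then $\theta_i\le\pi\sin(\theta_i/2)\le\pi/\sqrt q$. Now use $\log q\le\sqrt q$. QED

**2.2.** The next lemma is needed only for Theorems 1.2 and 1.4. Fix $d_1,d_2,d_3>0$ and let $x_i=d_ie^{w_j+w_k}$, where $w$ ranges over the open subset of $\mathbf R^3$ on which the triangle inequalities hold. Define
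$$\varphi(w)=\sum_{i=1}^3\Big(\theta_i\,(w_i-\log d_i)+\int_{\pi/2}^{\theta_i}\log\sin s\,ds\Big).$$

**Lemma 2.2.** *The gradient of $\varphi$ is $(\theta_1,\theta_2,\theta_3)$. Moreover $\operatorname{Hess}\varphi(\xi,\xi)\le0$, with equality only if $\xi_1=\xi_2=\xi_3$.*

**Proof.** By the law of sines, the quantity
$$c=w_i-\log d_i+\log\sin\theta_i \tag{2.1}$$
is the same for all $i$. Let a dot denote the derivative in the direction $\xi$. Since $\sum\dot\theta_i=0$, we get $\dot\varphi=\sum\theta_i\xi_i+c\sum\dot\theta_i=\sum\theta_i\xi_i$. This is the first claim.

Put $\gamma_i=\cot\theta_i$. Differentiating (2.1) gives $\xi_i=\dot c-\gamma_i\dot\theta_i$, so
$$\operatorname{Hess}\varphi(\xi,\xi)=\sum\xi_i\dot\theta_i=-\sum\gamma_i\dot\theta_i^2.$$
Because the angles add up to $\pi$, we have $\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1=1$, and the number $p=\gamma_1+\gamma_3=\sin\theta_2/(\sin\theta_1\sin\theta_3)$ is positive. Substituting $\dot\theta_3=-\dot\theta_1-\dot\theta_2$, we find
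$$p\sum\gamma_i\dot\theta_i^2=(p\dot\theta_1+\gamma_3\dot\theta_2)^2+\dot\theta_2^2\ge0.$$
Equality forces every $\dot\theta_i$ to vanish, and then $\xi_i=\dot c$ for all $i$. QED

## §3. A Proof of Theorem 1.1

**3.1.** Here is the main inequality. The metric and the vector $w$ in it are related only by (3.1).

**Proposition 3.1.** *Assume $(*)$. Suppose a PL metric on $T$, a vector $w\in H$ and a number $B\geq 0$ satisfy*
$$\theta_i^f\,(w_i-w_j)\le\pi B\quad\text{for all }f\in F\text{ and all vertices }i,j\text{ of }f. \tag{3.1}$$
*Then*
$$\langle\kappa,w\rangle\ge\pi\big(N^{-3/2}|w|-2B|F|\big). \tag{3.2}$$

**Proof.** Let $m_f$ be the least value of $w$ on the vertices of $f$. One of the three differences $w_i-m_f$ is zero, so (3.1) gives
$$\sum_{i\in f}\theta_i^fw_i=\pi m_f+\sum_{i\in f}\theta_i^f(w_i-m_f)\le\pi m_f+2\pi B. \tag{3.3}$$
By (1.1) and $\sum w_i=0$, it follows that
$$\langle\kappa,w\rangle=-\sum_f\sum_{i\in f}\theta_i^fw_i\ge-\pi\sum_fm_f-2\pi B|F|. \tag{3.4}$$

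Let $a=\min_iw_i$, $b=\max_iw_i$ and $I_s=\{i:w_i\le s\}$. A triangle $f$ belongs to $F_{I_s}$ exactly when $m_f\le s$. Hence
$$\int_a^b|F_{I_s}|\,ds=\sum_f(b-m_f),\qquad\int_a^b|I_s|\,ds=\sum_i(b-w_i)=Nb.$$
For $a\le s<b$ the set $I_s$ is nonempty and proper, so by $(*)$ the integer $N|F_{I_s}|-|F||I_s|$ is at least $1$. Therefore
$$-\sum_fm_f=\frac1N\int_a^b\big(N|F_{I_s}|-|F||I_s|\big)\,ds\ge\frac{b-a}{N}\ge N^{-3/2}|w|.$$
The last step holds because $a\le0\le b$, so that $|w_i|\le b-a$ for each $i$. Substitute this in (3.4). QED

**3.2.** Suppose $(*)$ holds. For $w\in H$ put $r_i=e^{w_i}$ and give the edge $ij$ the length $r_i+r_j$. These lengths always form a PL metric, Thurston's circle packing metric. Its curvature defines a continuous map $\kappa:H\to H$.

By the first inequality of Lemma 2.1, condition (3.1) holds with $B=1$. Thus $\langle\kappa(w),w\rangle>0$ on the sphere $|w|=\rho$ in $H$, for any fixed $\rho>2N^{3/2}|F|$.

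If $\kappa$ had no zero, then $w\mapsto-\rho\,\kappa(w)/|\kappa(w)|$ would map the ball $|w|\le\rho$ of $H$ continuously to itself. By Brouwer's theorem it would have a fixed point. At that point $|w|=\rho$ and $\langle\kappa(w),w\rangle=-\rho|\kappa(w)|<0$, a contradiction. So $\kappa$ has a zero, and $T$ is admissible.

**3.3.** Conversely, take a metric with $\kappa=0$ and let $\emptyset\ne I\subsetneq V$. By (1.1), the angles at the vertices of $I$ add up to $\pi|I||F|/N$. They are among the angles of the triangles in $F_I$, whose sum is $\pi|F_I|$. Since $M$ is connected, some triangle of $F_I$ also has a vertex outside $I$, and its angle there is positive. So $|I||F|/N<|F_I|$, which is $(*)$.

The last assertion of Theorem 1.1 is proved in the appendix. QED

## §4. Proofs of Theorems 1.2 and 1.3

From now on, angles and curvatures are those of $u*d$.

**4.1.** Let $\varphi_f$ be the function of Lemma 2.2 for the triangle $f$, and put $\Phi=2\pi\sum_iw_i-\sum_f\varphi_f$ on $\mathcal W$. Then $\nabla\Phi=K$, and the matrix
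$$J=[\partial K_i/\partial w_j]=\operatorname{Hess}\Phi$$
is symmetric and positive semi-definite. This proves Theorem 1.2(b).

If $\langle J\xi,\xi\rangle=0$, then $\xi$ is constant on each triangle, hence constant. Conversely, $J$ annihilates constant vectors, since scaling preserves angles. Thus $J$ restricts to a positive definite operator on $H$, and the inverse function theorem gives (c).

Along either flow $K'=Jw'=-JK$, so $(|K|^2)'=-2\langle JK,K\rangle$. This gives (a) with $C=-J$. QED

**4.2.** By (1.1), $|\kappa_i|\le\pi|F|$. So $|w_i(t)|\le\pi|F|\,t$ along (1.3), which proves Theorem 1.3(a).

Now let $T$ be admissible, so that $(*)$ holds by §3.3. In a triangle $f=ijk$, the sides opposite $i$ and $j$ are $x_i=u_ju_kd_{jk}$ and $x_j=u_iu_kd_{ik}$. Hence
$$w_i-w_j=\log(x_j/x_i)+\log(d_{jk}/d_{ik}).$$
By the second inequality of Lemma 2.1, condition (3.1) holds with $B=1+\log D$. Proposition 3.1 now gives
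$$\frac{d}{dt}|w|^2=-2\langle\kappa,w\rangle<0\qquad\text{whenever }|w|>2BN^{3/2}|F|.$$
Since $w(0)=0$, this proves (1.4). In particular no $u_i$ can approach $0$. QED

## §5. A Proof of Theorem 1.4

With no essential singularity, each $w_i(t)$ is bounded below on $[0,L)$. Since $\sum w_i=0$, the closure $Z$ of the trajectory is compact. A point of $Z$ outside $\mathcal W$ would be a limit of points $w(t_n)$ with $t_n\to L$, and some triangle inequality would be an equality there. That is a removable singularity. So $Z\subset\mathcal W$. A maximal solution confined to a compact subset of its domain exists for all time, and thus $L=\infty$.

By §4.1 and the compactness of $Z$, there is $\lambda>0$ such that $\langle J(w)\xi,\xi\rangle\ge\lambda|\xi|^2$ for all $w\in Z$ and $\xi\in H$. Since $\kappa\in H$ and $\kappa'=-J\kappa$, we get $(|\kappa|^2)'\le-2\lambda|\kappa|^2$. Therefore
$$|w'(t)|=|\kappa(t)|\le|\kappa(0)|\,e^{-\lambda t}.$$
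It follows that $w(t)$ has a limit $w_\infty\in Z\subset\mathcal W$, with
$$|w(t)-w_\infty|\le\lambda^{-1}|\kappa(0)|\,e^{-\lambda t}.$$
The edge lengths then converge exponentially fast as well, and the limit metric has $\kappa=0$. QED

## Appendix. Condition $(*)$ for Surfaces of Non-negative Euler Characteristic

We use the following observation twice.

(A) *The mod 2 boundary of a nonempty proper subset of $F$ has at least three edges.*

Indeed, this boundary is nonzero because any two triangles are joined by a chain of triangles adjacent along edges. It is a cycle, and $T$ has no loops or double edges.

Assume $\chi(M)\ge0$, so that $|F|\le2N$, and let $\emptyset\ne I\subsetneq V$. We must show that $|F_I|>|I||F|/N$. Let $X$ be the subcomplex formed by the simplices with all their vertices in $I$. No triangle has vertices in two components of $X$, so both sides of the inequality are additive over components. We may therefore assume that $X$ is connected. We may also assume $F_I\ne F$, since otherwise the inequality just says $|I|<N$.

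Let $n_k$ be the number of triangles with exactly $k$ vertices in $I$, and let $e$ be the number of edges of $X$. Each edge lies in two triangles, so $2e=n_2+3n_3$. By (A), $X$ carries no nonzero mod 2 two-cycle. Hence
$$|I|-e+n_3=\chi(X)=1-\dim H_1(X;\mathbf Z/2)\le1,$$
that is, $n_2+n_3\ge2|I|-2$.

By (A) again, the boundary of $F_I$ has at least three edges. Each of them lies in a triangle outside $F_I$, so it has no endpoint in $I$. The triangle on its other side then has exactly one vertex in $I$, the one opposite this edge. Distinct edges give distinct triangles, so $n_1\ge3$. Altogether,
$$|F_I|=n_1+n_2+n_3\ge2|I|+1>|I||F|/N.$$
QED
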